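\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}

\title{\bf Mean Workload and Optimal Staffing Laws for Queues with Hawkes Arrivals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a two-sided Pollaczek--Khinchine estimate for the mean steady-state workload of the Hawkes$/GI/1$ queue. Its constants are absolute: they do not depend on the excitation function, the branching ratio, the load or the job size distribution. The estimate determines the optimal safety capacity of every such queue within a universal factor. We then identify the staffing law when the arrival rate $\lambda$ grows because the branching ratio tends to one, a problem left open by Chen and Hong. We give a necessary and sufficient condition on the excitation function for the square-root rule to hold. If the excitation function has a finite first moment, the optimal capacity is asymptotic to an explicit multiple of $\lambda\log\lambda$, so the optimal utilization tends to zero. Power-law excitation yields five regimes. The square-root rule survives only for tail exponents below $1/2$, and we compute the leading constant in the other four.
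\end{abstract}

\noindent{\it Keywords:} Hawkes processes; steady-state workload; index of dispersion; capacity sizing; square-root rule

\section{Introduction}\label{sec:intro}

Capacity planning for a single server rests on two classical facts. The mean workload is proportional to the variability of the input divided by the spare capacity. As a consequence, under linear costs, the best spare capacity is of the order of the square root of the arrival rate. Both facts were derived for independent arrivals. Order flow, epidemics and online traffic are instead self-exciting, and the standard model for them is the Hawkes process. Here each arrival triggers on average $m<1$ further arrivals, and the variability of the input depends strongly on the time scale on which it is measured.

Infinite-server queues with Hawkes input can be analyzed explicitly \cite{DP,KSBM}, but no formula is known for the mean workload of the single-server queue. Chen and Hong \cite{CH} proved finiteness of its moments and exponential ergodicity for light-tailed excitation functions. They also found numerically that the square-root rule breaks down as $m\uparrow1$. They asked for a proof of this, for the correct asymptotic staffing rule, and for a theory covering long-tailed excitation and heavy-tailed job sizes.

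We answer these questions for the mean workload and the associated staffing problem. Let $\lambda$ be the arrival rate, $\mu$ the service rate and $v$ the variance of the job size, whose mean is one. Let $I(t)$ be the ratio of the variance to the mean of the number of arrivals in an interval of length $t$. Our first result is that, for every Hawkes$/GI/1$ queue,
\begin{equation}\label{eq:informal}
\EE[W]\approx\frac{\lambda}{\mu-\lambda}\left(v+\DD\Big(\frac{(\mu-\lambda)^2}{\mu}\Big)\right),
\qquad \DD(q)=q\int_0^\infty e^{-qt/I(t)}\,dt .
\end{equation}
The sign $\approx$ stands for upper and lower bounds with absolute constants, in front of the expression and in the argument of $\DD$. No assumption is made on the excitation function. The main step shows that, unless $I(t)$ is below an absolute constant, the cumulants of the arrival count grow like those of a gamma variable with the same mean and variance. The upper bound on cumulants comes from Young's inequality. The lower bound comes from a doubling inequality, which passes from order $k$ to order $2k$ without loss.

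We then solve the staffing problem. Estimate \eqref{eq:informal} reduces it, within a universal factor, to one scalar equation. As $m\uparrow1$ we obtain sharp results. Let $b$ be the delay between an arrival and an arrival that it triggers. If $\PP(b>t)$ decays like $t^{-\alpha}$, the optimal safety capacity $\mu^*-\lambda$ has the following order.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{ccccc}
\hline
$\alpha<1/2$ & $\alpha=1/2$ & $1/2<\alpha<1$ & $\alpha=1$ & $\EE[b]<\infty$\\
\hline
$\sqrt\lambda$ & $\sqrt\lambda\,\log\lambda$ & $\lambda^{\frac{3\alpha-1}{2\alpha}}\sqrt{\log\lambda}$ & $\lambda$ & $\lambda\log\lambda$\\
\hline
\end{tabular}
\end{center}
We find the leading constant in the last four columns. In the experiment of \cite{CH} the answer is $\mu^*\sim\lambda\log\lambda$. The optimally staffed system is therefore not in heavy traffic at all: in the limit its server is almost always idle.

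\paragraph{Organization of the paper.} Section \ref{sec:lit} discusses earlier work, and Section \ref{sec:model} sets up the model. The four theorems are stated in Section \ref{sec:main}. Section \ref{sec:pf1} proves the workload estimate, Section \ref{sec:pf23} derives the staffing laws for general excitation functions, and Section \ref{sec:pf4} computes the sharp constants. Section \ref{sec:concl} concludes. Three lemmas with standard proofs are established in the Appendix.

\section{Related Literature}\label{sec:lit}

Four lines of work are relevant.

\paragraph{Queues with Hawkes arrivals.} Infinite-server models are treated in \cite{DP,GZ,KSBM}. For a single server there are a perfect sampling algorithm \cite{Chen}, process-level heavy-traffic limits \cite{LP}, and the steady-state analysis of \cite{CH}, which is the closest work to ours. The moment bounds in \cite{CH} come from an $M/GI/1$ queue that receives each cluster as one job. They are upper bounds only, and they do not capture the benefit of spreading a cluster over time. That benefit decides the staffing level when $m$ is near one.

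\paragraph{Workload and the index of dispersion.} The idea of predicting the mean workload from a variance--time curve is due to Fendick and Whitt \cite{FW}. Whitt and You \cite{WY} developed it into an approximation that is asymptotically correct in light and heavy traffic. Exponents of the type appearing in \eqref{eq:informal} are familiar from Gaussian queues \cite{Norros}. Our contribution is a proved two-sided estimate, uniform over all Hawkes inputs and all loads.

\paragraph{Staffing with overdispersed arrivals.} The square-root rule for the $GI/GI/1$ queue is established in \cite{LW}. Larger safety capacities are known to arise for overdispersed and batch arrivals \cite{DHP,HHZZ,MJLZ}. In those models the growth of the overdispersion is specified as a parameter. Here it is produced by the excitation function, together with a diverging correlation time that causes the logarithmic factors.

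\paragraph{Nearly critical Hawkes processes.} Jaisson and Rosenbaum obtained a square-root diffusion as the scaling limit when $\EE[b]<\infty$, and a rough analogue for $1/2<\alpha<1$ \cite{JR15,JR16}. Br\'emaud and Massouli\'e \cite{BM} studied critical processes with $\alpha<1/2$. These works suggest the thresholds $1/2$ and $1$, and the gamma law in Section \ref{sec:pf4}. Weak limits do not give the staffing law, because outside the square-root regime it is governed by events of vanishing probability. Tree formulas for cumulants appear in \cite{JHR}, and upper bounds on exponential moments in \cite{Leblanc,RR}. We need bounds in both directions, on the scale $I(t)$ and uniformly in $m$.

\section{Preliminaries and Main Model}\label{sec:model}

\subsection{The Stationary Hawkes Process}

Fix $\lambda_0>0$, $m\in[0,1)$ and a probability density $f$ on $(0,\infty)$. Let $b$ have density $f$ and law $F$, and write $\hat f(\omega)=\EE[e^{i\omega b}]$. We use the cluster construction of the Hawkes process with excitation function $mf$ \cite{HO}. Immigrants form a Poisson process of rate $\lambda_0$ on $\mathbb R$. Every customer independently has a Poisson($m$) number of children, who arrive after independent delays distributed as $b$. Put
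\[
\eps=1-m,\qquad \lambda=\lambda_0/\eps .
\]
It is convenient to look backwards in time. A customer arriving at time $-x$ is placed at position $x$, so its children are at positions $x-b$. Let $N(t)$ count the customers with positions in $[0,t]$. Then $\EE[N(t)]=\lambda t$.

\subsection{The Hawkes$/GI/1$ Model and the Staffing Problem}

Job sizes $V_1,V_2,\dots\ge0$ are i.i.d.\ and independent of the arrivals, with mean $1$ and variance $v$. The server works in order of arrival at rate $\mu>\lambda$. The stationary workload and its mean are
\[
W=\sup_{t\ge0}\Big(\sum_{i\le N(t)}V_i-\mu t\Big),\qquad w(\mu)=\EE[W].
\]
We write $W_1$ and $w_1$ when all jobs have size one. Throughout,
\[
\delta=\mu-\lambda,\qquad \rho=\lambda/\mu,\qquad q=q(\delta)=\delta^2/(\lambda+\delta).
\]
As in Section 8.3 of \cite{CH}, capacity and workload carry linear costs. Let $\tau>0$ be the ratio of the capacity cost to the holding cost. The problem is
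\begin{equation}\label{eq:problem}
\mathcal C^*=\min_{\delta>0}\{\tau\delta+w(\lambda+\delta)\}.
\end{equation}
Theorem \ref{thm:PK} shows that $w$ is finite exactly when $v<\infty$, and we assume this whenever we discuss \eqref{eq:problem}. The function $w$ is convex, nonincreasing and unbounded as $\mu\downarrow\lambda$, so a minimizer exists. We let $\delta^*=\mu^*-\lambda$ be any minimizer.

\subsection{The Index of Dispersion}

The measure $U=\sum_{n\ge0}m^nF^{*n}$ has mass $1/\eps$. It consists of a unit atom at $0$ and a density $\psi$. Given $t>0$, set $B=[0,t]$ and
\[
u(x)=U([x-t,x])=\one_B(x)+\psi*\one_B(x).
\]
This is the mean number of points in $B$ of a cluster rooted at $x$. Write $\|\cdot\|$ for the norm of $L^2(\mathbb R)$. Then $\Var N(t)=\lambda\|u\|^2$; see \eqref{eq:rec} below. Define
\[
I(t)=\frac{\Var N(t)}{\lambda t}=\frac{\|u\|^2}{t},\qquad J(t)=\frac{I(t)}t,\qquad \DD(q)=q\int_0^\infty e^{-q/J(t)}\,dt .
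\]
Plancherel's identity gives the spectral formula of \cite{Hawkes}:
\begin{equation}\label{eq:fourier}
J(t)=\frac1\pi\int_0^\infty\frac{\Phi(t\omega)}{|1-m\hat f(\omega)|^2}\,d\omega,\qquad \Phi(x)=\Big(\frac{\sin(x/2)}{x/2}\Big)^2 .
\end{equation}

\begin{lemma}\label{lem:index}
(a) $I$ is continuous and $1\le I(t)\le U([0,t])/\eps\le\eps^{-2}$. Hence $1\le\DD\le\eps^{-2}$.

(b) $I(t)\le I(kt)\le kI(t)$ for integers $k\ge1$. If $s\le t$, then $I(s)\le2I(t)$ and $J(t)\le4J(s)$.

(c) If $q\le q'$, then $\DD(q')\le2\DD(q)$.
\end{lemma}

\section{Main Results}\label{sec:main}

\subsection{Mean of the Stationary Workload}

\begin{theorem}\label{thm:PK}
There is an absolute constant $C$ such that, for all $\lambda_0,m,f$, all job size distributions and all $\mu>\lambda$,
\[
\frac1C\,\frac{\lambda}{\mu-\lambda}\big(v+\DD(Cq)\big)\;\le\; w(\mu)\;\le\; C\,\frac{\lambda}{\mu-\lambda}\big(v+\DD(q/C)\big),
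\qquad q=\frac{(\mu-\lambda)^2}{\mu}.
\]
In particular, whatever the excitation function, $w(\mu)<\infty$ if and only if $v<\infty$.
\end{theorem}

For Poisson arrivals $\DD\equiv1$, and the exact value is $\lambda(v+1)/(2(\mu-\lambda))$. In general $\DD$ can vary very quickly, so the two bounds need not be comparable at the same $\mu$. They do match after the safety capacity is changed by an absolute factor, and this is what staffing requires.

\subsection{A Universal Staffing Rule}

\begin{theorem}\label{thm:rule}
The equation
\begin{equation}\label{eq:Delta}
\Delta^2=\frac\lambda\tau\left(v+\DD\Big(\frac{\Delta^2}{\lambda+\Delta}\Big)\right)
\end{equation}
has a unique solution $\Delta>0$. There is an absolute constant $C$ such that, for all values of the parameters, both $\mu^*-\lambda$ and $\mathcal C^*/\tau$ lie in $[\Delta/C,\,C\Delta]$.
\end{theorem}

Since $1\le\DD\le\eps^{-2}$, the square-root rule always holds when $m$ is fixed and $\lambda_0\to\infty$.

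\subsection{Staffing Laws near Criticality}

In the next two theorems $\lambda_0$, $f$, $\tau$ and the job size distribution are fixed, and $m\uparrow1$, so that $\lambda\to\infty$. We write $x\asymp y$ if $x/y$ stays bounded away from $0$ and $\infty$, and $x\sim y$ if $x/y\to1$. Set
\[
S=\sup_{t\ge1}J(t)\log t\in[1/e,\infty).
\]

\begin{theorem}\label{thm:general}
The following hold for every density $f$.
\begin{enumerate}
\item[(a)] $\mu^*-\lambda\asymp\sqrt{\lambda S}+S$.
\item[(b)] The square-root rule $\mu^*-\lambda\asymp\sqrt\lambda$ holds if and only if
\begin{equation}\label{eq:criterion}
\int_0^x\frac{d\omega}{|1-\hat f(\omega)|^2}=O\Big(\frac1{\log(1/x)}\Big)\qquad\text{as }x\downarrow0 .
\end{equation}
Otherwise $(\mu^*-\lambda)/\sqrt\lambda\to\infty$.
\item[(c)] If \eqref{eq:criterion} fails and $S=o(\lambda)$, then $\mu^*-\lambda\sim\sqrt{2\lambda S}$.
\end{enumerate}
\end{theorem}

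By part (a), $S=o(\lambda)$ means exactly that the optimal utilization tends to one. So part (c) gives the replacement for the square-root rule whenever the optimal system is in heavy traffic.

\begin{theorem}\label{thm:sharp}
(a) If $\EE[b]<\infty$, then
\[
\mu^*\sim\frac{\lambda\log\lambda}{2\lambda_0\EE[b]} .
\]
In the remaining parts, suppose that $\PP(b>t)\sim c_bt^{-\alpha}$ as $t\to\infty$, with $c_b>0$.

(b) If $\alpha=1$, then $\mu^*/\lambda\to r^*$, where $r^*>1$ solves $2\lambda_0c_b(r^*-1-\log r^*)=1$.

(c) If $1/2<\alpha<1$, then
\[
\mu^*-\lambda\sim K\lambda^{\frac{3\alpha-1}{2\alpha}}\sqrt{\log\lambda},\qquad
K^2=\frac{2\cot(\pi\alpha/2)}{\alpha^2|\sin(\pi/\alpha)|}\cdot\frac{\lambda_0^{1/\alpha-2}}{(c_b\Gamma(1-\alpha))^{1/\alpha}} .
\]

(d) If $\alpha=1/2$, then $\mu^*-\lambda\sim\dfrac{\sqrt2}{\pi c_b}\sqrt\lambda\,\log\lambda$.

(e) If $0<\alpha<1/2$, then $\mu^*-\lambda\asymp\sqrt\lambda$.
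\end{theorem}

\begin{remark}
In (a)--(d) the leading term depends neither on the costs nor on the job size distribution. The experiment in \cite{CH} has $\lambda_0=1$ and $\EE[b]=1/2$, so the optimal utilization is asymptotic to $1/\log\lambda$. The utilization reported there falls from $0.812$ to $0.631$ as $\lambda$ grows from $5$ to $105$. The direction agrees, although a limit on the scale $\log\lambda$ should not be expected to be numerically accurate in that range.
\end{remark}

\section{Proof of Theorem \ref{thm:PK}}\label{sec:pf1}

In this section $c$ and $C$ are positive absolute constants that may change from line to line. We first study the count $N(t)$, and then pass to the workload.

\subsection{Cumulants of the Arrival Count}

Fix $t>0$ and write $I=I(t)$. Let $Z_x$ be the number of points in $B$ of a cluster rooted at $x$. The count $N(t)$ is compound Poisson, with L\'evy measure $\nu=\lambda_0\int\PP(Z_x\in\cdot)\,dx$ on $\{1,2,\dots\}$ and cumulants $\kappa_k=\int y^k\nu(dy)$. For $\theta\ge0$ put
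\[
H(x)=\EE[e^{\theta Z_x}]-1=\sum_{k\ge1}H_k(x)\theta^k,\qquad \phi(x)=\log(1+H(x))=\sum_{k\ge1}\phi_k(x)\theta^k .
\]
The exponential formula for Poisson processes, applied to the children of the root and to the immigrants, gives
\begin{equation}\label{eq:branch}
\phi=\theta\one_B+mf*H,\qquad \log\EE[e^{\theta N(t)}]=\lambda_0\int H .
\end{equation}
Thus all coefficients are nonnegative, and the expansions hold in $[0,\infty]$ for every $\theta\ge0$. The coefficients vanish on $(-\infty,0)$. They are bounded because the cluster size has all moments.

We have $\phi_1=H_1=u$. For $k\ge2$ we have $\phi_k=mf*H_k$ and $H_k=\phi_k+Q_k$, where
\[
Q_k=\sum_{j\ge2}\frac1{j!}\sum_{k_1+\dots+k_j=k}\phi_{k_1}\cdots\phi_{k_j}.
\]
Solving the renewal equation gives $H_k=U*Q_k$. Therefore
\begin{equation}\label{eq:rec}
\phi_k=\psi*Q_k,\qquad \frac{\kappa_k}{k!}=\lambda_0\int H_k=\lambda\int Q_k\qquad(k\ge2).
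\end{equation}

\begin{proposition}\label{prop:cum}
For every $k\ge1$, $\kappa_k\le k!\,\lambda t\,(36I)^{k-1}$. If $I\ge36$ and $k\in\{2,4,8,\dots\}$, then
$\kappa_k\ge\frac1{324}\,k!\,\lambda t\,(I/72)^{k-1}$.
\end{proposition}

\begin{proof}[Proof of the upper bound]
For $g\ge0$ and $j\in\mathbb Z$, let $g^\#(j)$ be the supremum of $g$ on $[jt,(j+1)t)$. Let $|g|_r$ be the $\ell^r$ norm of $g^\#$. Put $a_j=U([(j-1)t,(j+1)t])$. Then
\[
u^\#(j)\le a_j,\qquad (\psi*g)^\#(j)\le\sum_ia_i\,g^\#(j-i).
\]
For $x\in[(j+1)t,(j+2)t]$ we have $a_j\le U([x-3t,x])$. Hence $t\sum a_j^2\le3tI(3t)$, and Lemma \ref{lem:index}(b) gives
\begin{equation}\label{eq:blocks}
\sum_ja_j^2\le9I=:A^2 .
\end{equation}
So $|\phi_1|_2\le A$, and $|\phi_k|_2\le A|Q_k|_1$ by Young's inequality. Also $|\phi_{k_1}\cdots\phi_{k_j}|_1\le\prod_i|\phi_{k_i}|_2$ for $j\ge2$.

Take $\theta=1/(4A^2)$ and $s_n=\sum_{k\le n}|\phi_k|_2\theta^k$. As long as $s_n\le1$,
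\[
\sum_{k=2}^{n+1}|Q_k|_1\theta^k\le e^{s_n}-1-s_n\le s_n^2,\qquad s_{n+1}\le A\theta+As_n^2 .
\]
By induction $s_n\le1/(2A)$ for all $n$. Hence $|Q_k|_1\theta^k\le\theta$. Since $\int Q_k\le t|Q_k|_1$, the bound follows from \eqref{eq:rec}.
\end{proof}

For the lower bound we test the recursion \eqref{eq:rec} against the square of
\[
p(x)=\int_0^\infty\psi(y)\,u(x+y)\,dy .
\]
This is in the spirit of the duality method of Baras and Pierre \cite{BP} for semilinear equations. Put $\beta_k=\|p\phi_k\|/(6\|u\|)$.

\begin{lemma}[Doubling inequality]\label{lem:double}
If $I\ge36$, then $\beta_1\ge I/72$ and, for every $k\ge1$,
\[
\beta_{2k}\ge\beta_k^2,\qquad \frac{\kappa_{2k}}{(2k)!}\ge\frac29\,\frac{\lambda t}{I}\,\beta_k^2 .
\]
\end{lemma}

The lemma gives $\beta_k\ge(I/72)^k$ for $k=1,2,4,\dots$, and the lower bound in Proposition \ref{prop:cum} follows.

\begin{proof}
Let $(\xi_i)_{i\ge0}$ and $(\xi'_j)_{j\ge0}$ be independent random walks started at $0$, with step law $F$, killed with probability $\eps$ before each step. Then
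\[
u(x)=\EE\,\#\{i\ge0:x-\xi_i\in B\},\qquad p(x)=\EE\,\#\{i\ge0,\,j\ge1:x-\xi_i+\xi'_j\in B\}.
\]

\emph{Step 1: $u\le p\le9I$.} For $x\in[jt,(j+1)t)$ we have $p(x)\le\sum_ia_ia_{i+j}\le9I$, by \eqref{eq:blocks}.

Let $\Pi$ be the image of $\psi(y)\psi(y')\,dy\,dy'$ under $(y,y')\mapsto y'-y$. It is symmetric. Define $\sigma\ge0$ by $\Pi([-t/2,t/2])=\sigma^2/2$. Split $B$ into two halves $B_1,B_2$. Then
\[
\Big(\int_{B_1}\psi\Big)^2+\Big(\int_{B_2}\psi\Big)^2\le\frac{\sigma^2}2,\qquad
\|\psi*\one_{B_i}\|^2=\int(t/2-|y|)^+\,\Pi(dy)\le\frac{\sigma^2t}4 .
\]
The first inequality gives $U(B)\le1+\sigma$. The second gives $\sqrt I\le1+\sigma$, so $\sigma\ge5$.

Let $h(x)$ be the probability that $(x-\xi_i)_{i\ge0}$ visits $B$. Restart this walk at its first visit. We get $u(x)\le h(x)(1+\sigma)$. Counting only indices $i$ after that visit, we also get
\[
p(x)\ge h(x)\inf_{y\in B}\Pi(B-y)\ge h(x)\,\sigma^2/4 ,
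\]
since $B-y$ contains $[0,t/2]$ or $[-t/2,0]$. Finally $\sigma^2/4\ge1+\sigma$ for $\sigma\ge5$.

\emph{Step 2: a weighted inequality.} By Jensen's inequality, the Markov property and Step 1,
\[
p(x)^2\le\EE\Big[\Big(\sum_{j\ge1}u(x+\xi'_j)\Big)^2\Big]
=\int\psi(y)\,(u^2+2up)(x+y)\,dy\le3\int\psi(y)\,(up)(x+y)\,dy .
\]
Hence, for every $g\ge0$,
\begin{equation}\label{eq:weighted}
\int p^2g\le3\int up\,(\psi*g)\le3\|u\|\,\|p\,(\psi*g)\| .
\end{equation}

\emph{Step 3: conclusion.} Since $Q_{2k}\ge\phi_k^2/2$, we have $\psi*\phi_k^2\le2\phi_{2k}$. Taking $g=\phi_k^2$ in \eqref{eq:weighted} gives $\|p\phi_k\|^2\le6\|u\|\,\|p\phi_{2k}\|$, that is, $\beta_k^2\le\beta_{2k}$.

Next, $\int_B(u+p)=\|u\|^2=tI$. Step 1 gives $\int_Bp\ge tI/2$, and so $\int_Bp^2\ge tI^2/4$. Taking $g=\one_B$ in \eqref{eq:weighted} gives $tI^2/4\le3\|u\|\,\|pu\|=18tI\beta_1$. Finally,
\[
\frac{\kappa_{2k}}{(2k)!}\ge\frac\lambda2\|\phi_k\|^2\ge\frac\lambda2\,\frac{\|p\phi_k\|^2}{(9I)^2}=\frac29\,\frac{\lambda t}I\,\beta_k^2 .\qedhere
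\]
\end{proof}

Write $\bar N(t)=N(t)-\lambda t$ and $\Lambda_t(\theta)=\log\EE[e^{\theta\bar N(t)}]=\sum_{k\ge2}\kappa_k\theta^k/k!$. Proposition \ref{prop:cum} yields
\begin{equation}\label{eq:bern}
\tfrac12\lambda tI\theta^2\le\Lambda_t(\theta)\le\tfrac12\lambda tI\theta^2(1+C\theta I),\qquad 0\le\theta I\le1/72 .
\end{equation}

\subsection{Two Reductions}

The first lemma removes the job size distribution. The second reduces the supremum defining $W_1$ to one-dimensional marginals.

\begin{lemma}\label{lem:jobs}
For $\lambda<\mu'<\mu$,
\[
\max\Big\{w_1(\mu),\ \frac{\lambda(1+v)}{2(\mu-\lambda)}\Big\}\le w(\mu)\le w_1(\mu')+\frac{\lambda v}{2(\mu-\mu')} .
\]
\end{lemma}

\begin{lemma}\label{lem:max}
Let $M(t)=\sup_{s\le t}\bar N(s)$. If $\varphi\ge0$ is nondecreasing, convex and $C^1$, then
$\varphi(x)\PP(M(t)>x)\le\EE[\varphi(\bar N(t))]$ for $x\ge0$. In particular, for $\theta>0$,
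\begin{equation}\label{eq:max}
\EE[M(t)]\le\min\{\lambda t,\,2\sqrt{\lambda tI(t)}\},\qquad \EE[(M(t)-x)^+]\le\theta^{-1}e^{\Lambda_t(\theta)-\theta x}.
\end{equation}
Moreover, for $t_0>0$ and $\gamma>1$,
\begin{equation}\label{eq:peel}
w_1(\lambda+\delta)\le\EE[M(t_0)]+\frac1{\log\gamma}\int_{t_0}^\infty\EE\big[(M(t)-\delta t/\gamma)^+\big]\,\frac{dt}t .
\end{equation}
\end{lemma}

Put $z(t)=q/J(t)=\delta^2t/(\mu I(t))$. We will show that
\begin{equation}\label{eq:unit}
c\,\rho\delta\int_0^\infty e^{-Cz(t)}dt\;\le\; w_1(\mu)\;\le\; C\rho\delta\int_0^\infty e^{-cz(t)}dt .
\end{equation}
Since $\rho\delta/q=\lambda/\delta$, this is Theorem \ref{thm:PK} for unit jobs. The general case follows from Lemma \ref{lem:jobs} with $\mu'=\lambda+\delta/2$, the bound $q(\delta/2)\ge q(\delta)/4$, and Lemma \ref{lem:index}(c).

\subsection{Upper Bound on the Workload}

By \eqref{eq:bern} there is an absolute $c_1\in(0,1/72]$ such that $\Lambda_t(\theta)\le\lambda tI\theta^2$ when $0\le\theta I\le c_1$. Take $\theta=c_1\delta/(\mu I(t))$ and $\varphi(x)=e^{\theta x^+}-1-\theta x^+$. Then
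\[
\EE[\varphi(\bar N(t))]\le e^{\Lambda_t(\theta)}-1\le\lambda tI\theta^2e^{\lambda tI\theta^2},
\qquad \varphi(x)\ge\tfrac12\theta^2x^2e^{\theta x/3}\quad(x\ge0).
\]
The second bound is Jensen's inequality applied to $e^y-1-y=y^2\int_0^1(1-s)e^{sy}ds$. Integrate the tail bound of Lemma \ref{lem:max} over $x\ge\delta t/2$. Since $\lambda tI\theta^2\le c_1^2z(t)$ and $\theta\delta t=c_1z(t)$, we obtain
\begin{equation}\label{eq:onescale}
\frac1t\,\EE\big[(M(t)-\delta t/2)^+\big]\le\frac{4\lambda I}{\delta t}\,e^{\lambda tI\theta^2-\theta\delta t/6}\le\frac{4\rho\delta}{z(t)}\,e^{-c_1z(t)/12}.
\end{equation}

By Lemma \ref{lem:index} there is $t_0$ with $z(t_0)=1$, and then $z\le4$ on $(0,t_0]$ and $z\ge1/4$ on $[t_0,\infty)$. By \eqref{eq:max},
\[
\EE[M(t_0)]\le t_0\min\{\lambda,\,2\sqrt\rho\,\delta\}\le3\rho\delta t_0\le C\rho\delta\int_0^{t_0}e^{-c_1z(t)/12}dt .
\]
In the middle step we used the first entry of the minimum if $\rho\le1/2$, and the second otherwise. Now \eqref{eq:peel} with $\gamma=2$ and \eqref{eq:onescale} give the upper bound in \eqref{eq:unit}.

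\subsection{Lower Bound on the Workload}

It suffices to prove that
\begin{equation}\label{eq:lowt}
w_1(\mu)\ge c\,\rho\delta\,t\,e^{-Cz(t)}\qquad\text{for every }t>0 .
\end{equation}
Indeed, with $L=w_1(\mu)/(c\rho\delta)$ this gives $\int e^{-2Cz(t)}dt\le\int\min\{1,L^2/t^2\}\,dt=2L$.

If $I(t)<36$, then $\rho\delta te^{-z}=(\lambda I/\delta)ze^{-z}\le72\,w_1(\mu)$ by Lemma \ref{lem:jobs}. So assume $I=I(t)\ge36$. Put
\[
Y=N(t)/I,\qquad n=\lambda t/I,\qquad d=\delta t/I .
\]
Then $Y$ has mean and variance $n$, and $z=d^2/(n+d)$. Also $\rho\delta t/I\le\min\{n,d\}$. Since $w_1(\mu)\ge\EE[(N(t)-\mu t)^+]$, it is enough to show
\begin{equation}\label{eq:goal}
\EE[(Y-n-d)^+]\ge c\min\{n,d\}\,e^{-Cz}.
\end{equation}
We use two tail bounds.

\emph{Many clusters.} For an integer $1\le j\le n$, infinite divisibility lets us write $Y-n$ as a sum of $j$ independent copies of a centered variable $X$ with variance $n/j\ge1$. By Proposition \ref{prop:cum}, $\EE[X^4]\le C(n/j)^2$. H\"older's inequality gives $\EE[X^+]=\frac12\EE|X|\ge c\sqrt{n/j}$. The Paley--Zygmund inequality then gives $\PP(X\ge c_2\sqrt{n/j})\ge c_2$ for an absolute $c_2\in(0,1)$. Hence
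\begin{equation}\label{eq:many}
\PP\big(Y-n\ge c_2\sqrt{nj}\big)\ge c_2^{\,j}.
\end{equation}

\emph{One large cluster.} Let $y\ge0$, and let $k$ be the smallest power of two with $k\ge648e(1+y)$. By Cauchy--Schwarz,
\[
\kappa_k\le(yI)^{k-1}\lambda t+\sqrt{\kappa_{2k}\,\nu([yI,\infty))}.
\]
Proposition \ref{prop:cum} and $k!\ge(k/e)^k$ show that the first term is at most $\kappa_k/2$. Using the proposition again, with $(2k)!\le4^kk!^2$, we get
\begin{equation}\label{eq:one}
\nu([yI,\infty))\ge\frac{\kappa_k^2}{4\kappa_{2k}}\ge c\,n\,e^{-Cy}.
\end{equation}

Suppose that $n\ge2$ and $d\le c_2n/4$. Then $j=\lceil4d^2/(c_2^2n)\rceil$ satisfies $j\le n$ and $j\le1+Cz$. By \eqref{eq:many}, $\PP(Y-n\ge2d)\ge ce^{-Cz}$, which gives \eqref{eq:goal}.

In all other cases $n+d\le C(1+z)$. Apply \eqref{eq:one} with $y=n+d+1$. We may take $c\le1\le C$ there, so that its right side is at most one. Then
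\[
\PP(Y\ge n+d+1)\ge1-e^{-\nu([yI,\infty))}\ge c\,n\,e^{-Cz},
\]
which again gives \eqref{eq:goal}. This proves \eqref{eq:lowt} and Theorem \ref{thm:PK}. \qed

\section{Proof of Theorems \ref{thm:rule} and \ref{thm:general}}\label{sec:pf23}

\subsection{Proof of Theorem \ref{thm:rule}}

Equation \eqref{eq:Delta} can be written as
\[
\tau=\frac{\lambda v}{\Delta^2}+\frac{\lambda}{\lambda+\Delta}\int_0^\infty e^{-q(\Delta)/J(t)}dt .
\]
The right side is continuous and decreases strictly from $\infty$ to $0$. So $\Delta$ exists and is unique.

Let $C\ge2$ be the constant of Theorem \ref{thm:PK}. Note that $q$ is increasing and $q(C\delta)\ge Cq(\delta)$. Theorem \ref{thm:PK} and Lemma \ref{lem:index}(c) therefore give
\[
w(\lambda+C\Delta)\le2\tau\Delta,\qquad w(\lambda+\delta)\ge\frac{\tau\Delta^2}{2C\delta}\quad\text{for }\delta\le\Delta/C .
\]
The first bound gives $\tau\delta^*\le\mathcal C^*\le(C+2)\tau\Delta$. The second then forces $\delta^*\ge\Delta/(2C(C+2))$. \qed

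\subsection{Proof of Theorem \ref{thm:general}}

From now on $m\uparrow1$, and constants may depend on everything that is held fixed. Let $\bar U(t)=\sum_{n\ge0}F^{*n}([0,t])$ be the renewal function. By Lemma \ref{lem:index}(a), $J(1)\le\bar U(1)/\eps\le C\lambda$. Since $F$ has a density, $|\hat f|$ is bounded away from $1$ outside any neighborhood of $0$. We also use that $\Phi(x)\le\min\{1,4/x^2\}$, and that $\Phi\ge1/2$ on $[0,1]$.

\paragraph{Part (a).} Let $q=q(\Delta)$, so that $\Delta\asymp\sqrt{\lambda q}+q$. By Theorem \ref{thm:rule} it suffices to show $q\asymp S$. Equation \eqref{eq:Delta} reads
\begin{equation}\label{eq:q}
\tau q=\frac\lambda{\lambda+\Delta}\,(v+\DD(q)).
\end{equation}
Since $e^{-2S/J(t)}\le t^{-2}$ for $t\ge1$, we have $\DD(2S)\le4S$. So either $q\le2S$ or $\tau q\le v+8S$. In both cases $q\le CS$.

For the reverse bound we may assume $q\le S/16$. Choose $t>1$ with $J(t)\log t\ge S/2$. For $s\le t$, Lemma \ref{lem:index}(b) gives $S/(16J(s))\le\frac12\log t$. Hence
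\[
\DD(q)\ge\tfrac12\DD(S/16)\ge S\sqrt t/32 .
\]
Moreover $S\le8J(1)\log t\le C\lambda\log t$, so $(\lambda+\Delta)/\lambda\le C(1+S/\lambda)\le C\sqrt t$. Now \eqref{eq:q} gives $q\ge cS$.

\paragraph{Part (b).} The function $u$ increases with $m$. So $J(t)$ increases to a limit $J_1(t)\in(0,\infty]$, and $S$ increases to $S_1=\sup_{t>1}J_1(t)\log t$. By (a), we must show that $S_1<\infty$ is equivalent to \eqref{eq:criterion}.

For $|\zeta|\le1$ we have $|1-m\zeta|^2-m|1-\zeta|^2=\eps(1-m|\zeta|^2)\ge0$. This inequality and Fatou's lemma show that $J_1$ is given by \eqref{eq:fourier} with $m=1$. Let $R(x)$ be the integral in \eqref{eq:criterion}. For $t\ge1$,
\[
\tfrac12R(1/t)\le\pi J_1(t)\le R(t^{-1/2})+4R(1)/t+C/t^2 ,
\]
where the upper bound comes from splitting the integral at $t^{-1/2}$ and $1$. The equivalence follows.

\paragraph{Part (c).} We first record two tools, which Section \ref{sec:pf4} also uses.

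\begin{lemma}\label{lem:threshold}
Let $s=s(m)$ satisfy $s/\sqrt\lambda\to\infty$. Suppose that $w_1(\lambda+xs)/s$ tends to $0$ for each $x>1$, and to $\infty$ for each $x\in(0,1)$. Then $\delta^*\sim s$.
\end{lemma}

\begin{proof}
Since $\lambda/s=o(s)$, Lemma \ref{lem:jobs} transfers both limits to $w$. The first gives $\tau\delta^*\le\mathcal C^*\le(\tau+o(1))s$. The second, with the monotonicity of $w$, then excludes $\delta^*\le xs$ for any fixed $x<1$.
\end{proof}

The second tool is the one-sided G\"artner--Ellis theorem \cite{PS}. Suppose that $a_m\to\infty$ and $a_m^{-1}\log\EE[e^{yY_m}]\to L(y)$ for $0\le y<y_0$, where $L$ is smooth and strictly convex. Then
\begin{equation}\label{eq:GE}
a_m^{-1}\log\PP\big(Y_m>a_mL'(y)\big)\to L(y)-yL'(y),\qquad0<y<y_0 .
\end{equation}

Now let $S\to\infty$, $S=o(\lambda)$ and $s=\sqrt{2\lambda S}$. For fixed $t>1$, splitting \eqref{eq:fourier} at $\omega=1/t$ gives $J(1)\le2J(t)+O(1)\le2S/\log t+O(1)$. As $t$ is arbitrary, $J(1)=o(S)$.

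Let $x>1$ and $\gamma=\sqrt x$. For $t\ge1$ take $\theta=\gamma s/(\lambda I(t))$. Then $\theta I(t)\to0$ uniformly in $t$. By \eqref{eq:bern}, for $m$ close to $1$ and all $t\ge1$,
\[
\Lambda_t(\theta)-\theta\gamma st=-(x-o(1))\,S/J(t)\le-\gamma\log t .
\]
Also $1/(\theta t)\le4\lambda J(1)/s$. So \eqref{eq:max} and \eqref{eq:peel}, with $t_0=1$, give
\[
w_1(\lambda+xs)\le2\sqrt{\lambda J(1)}+C\lambda J(1)/s=o(s).
\]

Let $0<x<x'<1$. Choose $t=t(m)$ with $J(t)\log t\sim S$. Then $t\to\infty$, because $J(t)\le4J(1)=o(S)$. For $y\ge0$ and $\theta=y\log t/(st)$ we have $\theta I(t)\le yS/s\to0$. So \eqref{eq:bern} gives $\Lambda_t(\theta)/\log t\to y^2/4$. By \eqref{eq:GE},
\[
\frac{w_1(\lambda+xs)}s\ge(x'-x)\,t\,\PP(\bar N(t)>x'st)=t^{1-x'^2+o(1)}\to\infty .
\]
Lemma \ref{lem:threshold} completes the proof. \qed

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:pf4}

Parts (c)--(e) follow from Theorem \ref{thm:general} once $S$ is computed. In parts (a) and (b) the relevant deviations are not Gaussian, and we need sharp gamma estimates for $N(t)$.

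\subsection{Tail Exponents below One}

Let $0<\alpha<1$, $A=c_b\Gamma(1-\alpha)$ and $T=(A/\eps)^{1/\alpha}$. Then $\log T\sim\alpha^{-1}\log\lambda$. The tail assumption implies \cite{Pitman}
\[
1-\hat f(\omega)\sim Ae^{-i\pi\alpha/2}\omega^\alpha\qquad(\omega\downarrow0).
\]
For $\alpha<1/2$ this gives \eqref{eq:criterion}, which proves (e).

Write $1-m\hat f=\eps+m(1-\hat f)$. Since $\operatorname{Re}(1-\hat f)\ge0$, we have $|1-m\hat f(\omega)|^2\ge c(\eps^2+\omega^{2\alpha})$ on $(0,1]$. The range $\omega\ge1$ contributes $O(1)$ to \eqref{eq:fourier}, uniformly in $t\ge1$.

Let $1/2<\alpha<1$. Substitute $\omega=y/T$ in \eqref{eq:fourier}. By dominated convergence, both $\sup_{t\ge1}J(t)$ and $J(T/\log T)$ are asymptotic to
\[
J_0=\frac1{\pi\eps^2T}\int_0^\infty\frac{dy}{1+2y^\alpha\cos(\pi\alpha/2)+y^{2\alpha}}
=\frac1{\eps^2T}\cdot\frac{\cot(\pi\alpha/2)}{\alpha|\sin(\pi/\alpha)|}.
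\]
Here we substituted $x=y^\alpha$ and used $\int_0^\infty\frac{x^r\,dx}{1+2x\cos\vartheta+x^2}=\frac{\pi\sin r\vartheta}{\sin r\pi\,\sin\vartheta}$ with $r=1/\alpha-1$. For $t\ge T\log T$ we have $J(t)\log t\le\eps^{-2}t^{-1}\log t=O(J_0)$. Thus $S\sim J_0\log T$, which is of order $\lambda^{2-1/\alpha}\log\lambda$. Theorem \ref{thm:general}(c) gives (c).

Let $\alpha=1/2$, $1\le t\le T$ and $\eta>0$. For a large enough fixed $L$ and $m$ close to $1$, the integrand of \eqref{eq:fourier} is within a factor $1\pm\eta$ of $1/(A^2\omega)$ on the possibly empty interval $[L/T,1/(Lt)]$. The remaining frequencies contribute $O(1)$, uniformly in $t$. Hence
\[
J(t)=\frac{\log(T/t)}{\pi A^2}+o(\log T)\qquad\text{uniformly for }1\le t\le T .
\]
For $t\ge T$ we have $J(t)\log t\le\eps^{-2}t^{-1}\log t=O(\log T)$. Therefore
\[
S\sim\frac{\log^2T}{4\pi A^2}\sim\frac{\log^2\lambda}{\pi^2c_b^2},
\]
and Theorem \ref{thm:general}(c) gives (d).

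\subsection{Gamma Estimates for the Arrival Count}

Assume from now on that we are in case (a) or (b). Put $\ell(t)=\EE[\min\{b,t\}]$. As $t\to\infty$, we have $\ell(t)\to\EE[b]$ in case (a) and $\ell(t)\sim c_b\log t$ in case (b). Karamata's Tauberian theorem \cite[Theorem 1.7.1]{BGT} gives
\begin{equation}\label{eq:karamata}
1-\EE[e^{-b/t}]\sim\ell(t)/t,\qquad \bar U(t)\sim t/\ell(t).
\end{equation}
Redefine $T$ by $\ell(T)/T=\eps$, so that $T=\lambda^{1+o(1)}$.

\begin{lemma}\label{lem:gup}
Let $y\in(0,1)$ and $\eta>0$. If $t_0$ is large enough, then for all $m$ and $t$ with $t_0\le t\le T/t_0$,
\[
\log\EE\big[e^{\theta_tN(t)}\big]\le2\lambda_0\ell(t)\big(-\log(1-y)+\eta\big),\qquad \theta_t=\frac{2\eps y\,\ell(t)}t .
\]
\end{lemma}

\begin{proof}
In this proof $o(1)$ refers to $t_0\to\infty$. Since $t/\ell(t)$ is regularly varying with index one, $\eps t/\ell(t)=o(1)$. Put $\bar u=U([0,t])\ge1$. By \eqref{eq:karamata}, $\eps\bar u=o(1)$ and $\theta_t\bar u\le2\eps y(1+o(1))$. Fix $y<y_1<y_2<1$, and take $\theta=\theta_t$ in \eqref{eq:branch}.

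We first show that $H\le h:=2\eps y_2$ everywhere. By \eqref{eq:rec}, the sums $s_n=\sum_{k\le n}\theta^k\sup_B\phi_k$ satisfy $s_1\le\theta\bar u$, and $s_{n+1}\le\theta\bar u+\bar us_n^2$ while $s_n\le1$. By induction $s_n\le2\eps y_1$. So $H\le e^{2\eps y_1}-1\le h$ on $(-\infty,t]$. On $(t,\infty)$ we have $\log(1+H)=mf*H$, and $mh\le h-h^2/2\le\log(1+h)$. Truncate the cluster after $n$ generations. Induction on $n$ and monotone convergence give $H\le h$ there too.

The function $\Psi(s)=-2\eps\log(1-s/(2\eps))$ is convex and increasing on $[0,h]$. On $(t,\infty)$,
\[
f*H-H=\frac{\log(1+H)}m-H\ge\eps H\Big(1-\frac H{2\eps}\Big)=\frac{\eps H}{\Psi'(H)} .
\]
By convexity, $f*\Psi(H)-\Psi(H)\ge\Psi'(H)(f*H-H)\ge\eps H$. Integrate over $(t,L]$. The contribution to $\int_t^Lf*\Psi(H)$ from points of $(t,L]$ is at most $\int_t^L\Psi(H)$. Hence
\[
\eps\int_t^LH\le\int_0^t\Psi(H(x))\,\PP(b>t-x)\,dx\le\Psi(h)\,\ell(t).
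\]
Let $L\to\infty$. We get $\lambda_0\int H\le2\lambda_0\eps t-2\lambda_0\ell(t)\log(1-y_2)$. Since $\eps t=o(\ell(t))$, it remains to take $y_2$ close to $y$.
\end{proof}

\begin{lemma}\label{lem:glow}
There is $t=t(m)=\lambda^{1+o(1)}$ with the following properties. Let $I_*=t/(2\eps^2T)$, $Y=N(t)/I_*$ and $a=\EE[Y]=2\lambda_0\ell(T)$. Then
\begin{enumerate}
\item[(i)] $I(t)\asymp I_*=\lambda^{2+o(1)}$;
\item[(ii)] $a^{-1}\log\EE[e^{yY}]\to-\log(1-y)$ for $0\le y<1$;
\item[(iii)] $\liminf\beta_k/I_*^k\ge ck^{-2}$ for each $k\ge1$, with $c>0$ absolute.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi_m$ have law $\eps U(T\,dx)$. By \eqref{eq:karamata}, its Laplace transform $\eps/(1-m\EE[e^{-sb/T}])$ tends to $1/(1+s)$. So $\chi_m$ converges in law to a standard exponential variable, and we may realize this convergence almost surely. The Kolmogorov distance $\zeta_m$ between the two laws tends to zero. Define $t$ by $t/T=\max\{\sqrt{\zeta_m},1/\log\lambda\}$. Then $t/T\to0$ and $\ell(t)\sim\ell(T)$.

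Put $\tilde\phi_k(x)=\phi_k(Tx)/(2\eps I_*^k)$. We have $\tilde\phi_1(x)=(T/t)\,\PP(x-t/T\le\chi_m\le x)$. So $\tilde\phi_1\le1+o(1)$ everywhere, and $\tilde\phi_1(x)\to e^{-x}$ locally uniformly on $(0,\infty)$. By \eqref{eq:rec}, for $k\ge2$,
\[
\tilde\phi_k(x)\ge\EE\Big[\sum_{i=1}^{k-1}(\tilde\phi_i\tilde\phi_{k-i})(x-\chi_m);\ 0<\chi_m<x\Big].
\]
The functions $g_k(x)=e^{-x}(1-e^{-x})^{k-1}$ satisfy this recursion with equality when $\chi_m$ is replaced by its limit. Induction and Fatou's lemma give
\begin{equation}\label{eq:liminf}
\liminf\tilde\phi_k(x_m)\ge g_k(x)\qquad\text{whenever }x_m\to x>0 .
\end{equation}

We have $\int\tilde\phi_1=1$ and $I(t)=2I_*\int\tilde\phi_1^2$. Hence $1-o(1)\le I(t)/I_*\le2+o(1)$, which proves (i).

Next, $\kappa_k/k!\ge\lambda_0\int\phi_k=aI_*^k\int\tilde\phi_k$, and $\int g_k=1/k$. By \eqref{eq:liminf} and Fatou's lemma, the lower limit in (ii) is at least $\sum_ky^k/k=-\log(1-y)$. Since $y/I_*=2\eps y\,\ell(T)/t$, Lemma \ref{lem:gup} gives the matching upper limit.

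Finally, $p(Tx)/I_*=2\,\EE[\tilde\phi_1(x+\chi_m);\chi_m>0]\to e^{-x}$ for $x>0$. Therefore
\[
\frac{\beta_k^2}{I_*^{2k}}=\frac{2I_*}{36I(t)}\int\Big(\frac{p(Tx)}{I_*}\,\tilde\phi_k(x)\Big)^2dx
\ge\frac{1-o(1)}{36}\int_0^1s^3(1-s)^{2k-2}ds .
\]
The last integral is at least $ck^{-4}$, which proves (iii).
\end{proof}

\subsection{Proof of Parts (a) and (b)}

We verify the hypotheses of Lemma \ref{lem:threshold}, with $s=\lambda\log\lambda/(2\lambda_0\EE[b])$ in case (a) and $s=(r^*-1)\lambda$ in case (b).

\paragraph{Above the threshold.} Let $x>1$, $\gamma=\sqrt x$ and $r=1+\gamma s/\lambda$. Fix $y,\eta\in(0,1)$ and a large $t_0\ge1$. Put
\[
R=ry+\log(1-y)-\eta,\qquad t_1=\lambda^{1-\eta},\qquad t_2=\lambda^{1+\eta}.
\]
The choices below make $R>0$. For $t_0\le t\le2t_1$ and $m$ close to $1$, Lemma \ref{lem:gup} and \eqref{eq:max} give
\[
t^{-1}\EE[(M(t)-\gamma st)^+]\le(t\theta_t)^{-1}e^{-2\lambda_0R\,\ell(t)}\le C\lambda e^{-2\lambda_0R\,\ell(t)},
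\]
with $C$ independent of $t_0$. For $t>2t_1$, write $t=jt'$ with $j$ an integer and $t'\in[t_1,2t_1]$. Jensen's inequality and stationarity give $\Lambda_t(\theta_{t'}/j)\le\Lambda_{t'}(\theta_{t'})$. So the final bound holds with $\ell(t_1)$ in place of $\ell(t)$.

For $t\ge t_2$ we use \eqref{eq:onescale} instead, with $\delta=2\gamma s$. There $\rho\delta\le\lambda$ and $z(t)\ge q\eps^2t\ge ct/\lambda$, so this range contributes $o(1)$ to \eqref{eq:peel}. Altogether,
\begin{equation}\label{eq:above}
w_1(\lambda+xs)\le\EE[M(t_0)]+C\lambda\int_{t_0}^{t_2}e^{-2\lambda_0R\,\ell(\min\{t,t_1\})}dt+o(1).
\end{equation}

In case (a), choose $y,\eta,t_0$ with $\gamma y\,\ell(t_0)/\EE[b]>1+2\eta$. The integrand is then $O(\lambda^{-1-2\eta})$. Since $\EE[M(t_0)]\le\lambda t_0$, the right side of \eqref{eq:above} is $O(\lambda)=o(s)$.

In case (b), $r>r^*$ is constant. Take $y=1-1/r$, so that $R=r-1-\log r-\eta$. There is $g>1$ such that, for all small $\eta$ and large $t_0$, we have $2\lambda_0R\,\ell(t)\ge g\log t$ for $t\ge t_0$. Take $\eta$ with $g(1-\eta)>1+\eta$. The integral in \eqref{eq:above} is then at most $Ct_0^{1-g}+o(1)$. For every fixed $t\ge t_0$, Lemma \ref{lem:index} gives $\eps J(t_0)\le4\bar U(t)/t$. Since $\bar U(t)/t\to0$, we have $I(t_0)=o(\lambda)$, and $\EE[M(t_0)]=o(\lambda)$ by \eqref{eq:max}. Letting $m\uparrow1$ and then $t_0\to\infty$ gives $w_1(\lambda+xs)=o(s)$.

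\paragraph{Below the threshold.} Let $0<x<1$ and $r=1+xs/\lambda$. With the notation of Lemma \ref{lem:glow},
\begin{equation}\label{eq:below}
w_1(\lambda+xs)\ge\EE[(N(t)-r\lambda t)^+]=\lambda^{2+o(1)}\,\EE[(Y-ra)^+].
\end{equation}

In case (b), $a\sim2\lambda_0c_b\log\lambda$. Fix $r'\in(r,r^*)$. Lemma \ref{lem:glow}(ii) and \eqref{eq:GE} give
\[
\PP(Y>r'a)=\lambda^{-2\lambda_0c_b(r'-1-\log r')+o(1)} .
\]
The limiting exponent exceeds $-1$. So \eqref{eq:below} gives $w_1(\lambda+xs)/s\to\infty$, which proves (b).

In case (a), $a$ has a positive finite limit and $ra\sim x\log\lambda$. We need moments of $Y$ of order $\log\lambda$, and the doubling inequality supplies them. Fix $\eta\in(0,1/4)$ with $x<(1-\eta)(1-4\eta)$. Let $y\in[1-\eta/4,1)$, to be chosen below.

By Lemma \ref{lem:glow}(iii), there is an integer $k_0\ge1/\eta$ such that $\beta_k\ge(yI_*)^k$ for $k_0\le k\le2k_0$ and $m$ close to $1$. By Lemma \ref{lem:glow}(i), Lemma \ref{lem:double} applies and $\lambda t/I(t)\ge c$. Moments of a compound Poisson variable with positive jumps dominate its cumulants. Hence
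\begin{equation}\label{eq:moments}
\EE[Y^n]\ge\kappa_n/I_*^n\ge c\,n!\,y^n\qquad\text{for all }n=2^jk,\quad j\ge1,\quad k_0\le k\le2k_0 .
\end{equation}
Consecutive integers of this form have ratio at most $1+\eta$. So we can choose one with $(1-4\eta)\log\lambda\le n\le(1-3\eta)\log\lambda$.

Write $\EE[Y^n]=\int_0^\infty n\xi^{n-1}\PP(Y>\xi)\,d\xi$. Lemma \ref{lem:glow}(ii) gives $\PP(Y>\xi)\le Ce^{-y\xi}$. Let $G_n$ be a sum of $n$ independent standard exponential variables. The part of the integral with $|\xi-n|>\eta n$ is at most
\[
C\,n!\,y^{-n}\,\PP(|G_n-n|>\eta n/2)\le C\,n!\,y^{-n}e^{-c_3\eta^2n},
\]
where $c_3>0$ is absolute. Choose $y$ with $y^2>e^{-c_3\eta^2}$. This part is then negligible compared with the lower bound \eqref{eq:moments}. The rest of the integral is at most $((1+\eta)n)^n\,\PP(Y>(1-\eta)n)$. Therefore
\[
\PP(Y>(1-\eta)n)\ge c\Big(\frac y{e(1+\eta)}\Big)^n\ge c\,e^{-(1+2\eta)n}\ge c\,\lambda^{-1+\eta}.
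\]
For $m$ close to $1$ we have $(1-\eta)n\ge ra+1$. So \eqref{eq:below} gives $w_1(\lambda+xs)\ge\lambda^{1+\eta+o(1)}$, which is much larger than $s$. This proves (a). \qed

\section{Conclusion}\label{sec:concl}

Up to absolute constants, the mean workload of the Hawkes$/GI/1$ queue is determined by the arrival rate, the variance--time curve of the arrivals and the variance of the job size. This gives one staffing equation for all excitation functions. Near criticality, the optimal safety capacity ranges from $\sqrt\lambda$ to $\lambda\log\lambda$. Longer memory calls for less capacity, because it spreads each cluster over a longer period.

Some questions remain. The absolute constants in our proofs are far too large for numerical use, and we have not identified the coefficient of $\sqrt\lambda$ in the square-root regime. It would also be useful to have an analogue of Theorem \ref{thm:PK} for many servers and for mutually exciting customer classes.

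\appendix
\begin{center}{\large\bf APPENDIX}\end{center}

\section{Proofs of Auxiliary Results}

\subsection{Proof of Lemma \ref{lem:index}}

(a) Continuity follows from \eqref{eq:fourier}. Restarting the killed random walk at its first visit to $[x-t,x]$ gives $u(x)\le U([0,t])$. Also $u\ge\one_B$ and $\int u=t/\eps$. The bounds follow.

(b) Up to a null set, the function $u$ for the length $kt$ is a sum of $k$ translates of the nonnegative function $u$ for the length $t$. Its squared norm therefore lies between $k\|u\|^2$ and $k^2\|u\|^2$. This is the first claim. Since $tI(t)$ is nondecreasing, for $s\le t$ we get
\[
\lfloor t/s\rfloor\,sI(s)\le tI(t)\le\lceil t/s\rceil^2\,sI(s),
\]
which gives the other two claims.

(c) Let $k=\lfloor q'/q\rfloor$. Since $I(s/k)\le I(s)$,
\[
\DD(q')\le q'\int_0^\infty e^{-kqt/I(t)}dt=\frac{q'}k\int_0^\infty e^{-qs/I(s/k)}ds\le\frac{q'}{kq}\,\DD(q)\le2\DD(q).
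\]

\subsection{Proof of Lemma \ref{lem:jobs}}

Jensen's inequality, conditionally on the arrivals, gives $w\ge w_1$.

Let $\EE^0$ denote the Palm expectation for an arrival at time $0$, and let $W^-$ be the workload that this arrival finds. A job of size $V$ contributes $VW^-/\mu+V^2/(2\mu)$ to the time integral of the workload. Campbell's formula therefore gives Brumelle's identity \cite{Brumelle}, valid in $[0,\infty]$:
\begin{equation}\label{eq:brumelle}
w(\mu)=\rho\,\EE^0[W^-]+\rho(1+v)/2 .
\end{equation}
By the Mecke equation \cite[Theorem 4.1]{LaP}, the Palm version of the input is the stationary input plus one independent cluster. Hence $\EE^0[W^-]\ge w(\mu)$. If $w(\mu)<\infty$, then \eqref{eq:brumelle} gives $w(\mu)\ge\lambda(1+v)/(2(\mu-\lambda))$. Otherwise this bound is trivial.

For the upper bound, write
\[
\sum_{i\le N(t)}V_i-\mu t=\sum_{i\le N(t)}\Big(V_i-\frac\mu{\mu'}\Big)+\frac\mu{\mu'}\big(N(t)-\mu't\big).
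\]
Kingman's inequality \cite{Kingman} states that a random walk with step mean $-d<0$ and step variance $v$ has expected maximum at most $v/(2d)$. Job sizes remain i.i.d.\ under the Palm law, so
\[
\EE^0[W^-]\le\frac{v\mu'}{2(\mu-\mu')}+\frac\mu{\mu'}\,\EE^0[W_1^-],
\]
where $W_1^-$ refers to unit jobs served at rate $\mu'$. Insert this into \eqref{eq:brumelle}. The same identity for unit jobs reads $(\lambda/\mu')\EE^0[W_1^-]=w_1(\mu')-\lambda/(2\mu')$. Thus
\[
w(\mu)\le w_1(\mu')+\frac{\rho v}2\Big(\frac{\mu'}{\mu-\mu'}+1\Big)=w_1(\mu')+\frac{\lambda v}{2(\mu-\mu')} .
\]

\subsection{Proof of Lemma \ref{lem:max}}

The first claim follows the argument of Newman and Wright \cite{NW} for associated variables. By monotone approximation we may assume that $\varphi'$ is bounded. Let $X_j=\bar N(jt/n)$ and $E_j=\{\max_{i\le j}X_i>x\}$. Telescope from the first index at which $x$ is exceeded. By convexity,
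\[
\varphi(X_n)\ge\varphi(x)\one_{E_n}+\sum_{j<n}(X_{j+1}-X_j)\,\varphi'(X_j)\one_{E_j}.
\]
Both $X_{j+1}-X_j$ and $\varphi'(X_j)\one_{E_j}$ are increasing, square-integrable functions of the Poisson process of clusters. Such functions are nonnegatively correlated, by the Harris--FKG inequality \cite[Theorem 20.4]{LaP}. The first one is centered, so each summand has nonnegative mean. Take expectations and let $n\to\infty$ along powers of two. Right-continuity of $\bar N$ gives the claim.

The bounds \eqref{eq:max} follow from $M(t)\le N(t)$, and from integrating the tail bound with $\varphi(x)=(x^+)^2$ and with $\varphi(x)=e^{\theta x}$.

For \eqref{eq:peel}, recall that $W_1=\sup_s(\bar N(s)-\delta s)$. The supremum over $s\le t_0$ is at most $M(t_0)$. If $s>t_0$, then $\bar N(s)-\delta s\le(M(t)-\delta t/\gamma)^+$ for all $t\in[s,\gamma s]$. Averaging over this interval against $dt/(t\log\gamma)$ gives
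\[
W_1\le M(t_0)+\frac1{\log\gamma}\int_{t_0}^\infty(M(t)-\delta t/\gamma)^+\,\frac{dt}t .
\]
Taking expectations completes the proof.

\end{document}
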